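\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Et}{\widehat{\Pi}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xb}{\overline{X}}
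\newcommand{\dom}{\mathrm{dom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\piop}{\pi_1\text{-}\mathrm{op}}
\newcommand{\modmod}{/\!\!/}

\title[Anabelian Families via Finite Covers]{Anabelian Geometry in Families\\ via Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holzschuh, Schmidt and Stix proved that dominant morphisms to a family of hyperbolic curves, over a normal base of finite type over a sub-$p$-adic field, are classified by maps of \'etale homotopy types. We give a short deduction of their theorem, and of its refinement for mapping anima, from Mochizuki's theorem over a field. The reduction to fundamental groups and the extension of morphisms from the generic fibre both follow from one lemma on finite \'etale covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
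\section{Introduction}

\subsection{Homotopy types and fundamental groups}
The \'etale homotopy type of a hyperbolic curve over a field is determined by its fundamental group. For a family $X\to S$ of hyperbolic curves this is no longer true, because the base may have higher homotopy groups. However, the base is their only source. We use this to show that a map to $X$ \emph{over} $S$, at the level of homotopy types, is still just a conjugacy class of group homomorphisms.

We write $\Et(W)$ for the profinite \'etale homotopy type of a scheme $W$. It is a profinite anima; Appendix~\ref{app} contains the few facts about these that we need. A map of connected profinite anima is \emph{$\pi_1$-open} if it induces an open homomorphism of fundamental groups. For connected $S$-schemes $Y$ and $X$, the $\pi_1$-open maps over $\Et(S)$ form a union of components
\[
\Map^{\piop}_{\Et(S)}\big(\Et(Y),\Et(X)\big)\subseteq \Map_{\Et(S)}\big(\Et(Y),\Et(X)\big).
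\]
The set of these components is denoted by $[\Et(Y),\Et(X)]^{\piop}_{\Et(S)}$.

\subsection{The main result}
A \emph{sub-$p$-adic field} is a subfield of a finitely generated extension of some $\Q_p$. By a \emph{hyperbolic curve over $S$} we mean a scheme $X=\Xb\smallsetminus D$, where $\Xb\to S$ is a smooth proper curve with geometrically connected fibres of genus $g$, the divisor $D$ is finite \'etale of degree $r\ge0$ over $S$, and $2g-2+r>0$. Our aim is a simple proof of the following.

\begin{thmABC}[Holzschuh--Schmidt--Stix {\cite[Theorem A]{HSS}}]\label{thm:A}
Let $X\to S$ be a hyperbolic curve, with $S$ connected, normal and of finite type over a sub-$p$-adic field. Let $Y$ be connected, and let $Y\to S$ be a smooth surjection of finite type whose generic fibre is geometrically connected. Then $\Et$ induces a bijection
\[
\Hom^{\dom}_S(Y,X)\xrightarrow{\ \sim\ }[\Et(Y),\Et(X)]^{\piop}_{\Et(S)},
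\]
where the left hand side is the set of dominant $S$-morphisms.
\end{thmABC}

\begin{remarks}
(1) We also obtain the refined form \cite[Theorem 8.4]{HSS}, which allows normal $Y$ and says that the anima of $\pi_1$-open maps is discrete. Its assumptions that $S$ is excellent and that $Y\to S$ is flat are not needed, see Theorem~\ref{thm:sharp}.

(2) When $S$ is the spectrum of a field, Theorem~\ref{thm:A} amounts to Mochizuki's theorem \cite[Theorem A]{Moc}, which we take as given, as does \cite{HSS}. Our other inputs are classical facts on fundamental groups and \'etale cohomology, the Krull--Akizuki theorem, and the profinite Whitehead theorem.
\end{remarks}

\subsection{Outline of the proof}
Let $\eta$ be the generic point of $S$, let $U\subseteq Y_\eta$ be a non-empty smooth affine open, and put $\Delta=\ker(\pi_1(X)\to\pi_1(S))$. The proof is organised by the diagram
\begin{equation}\label{eq:main}
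\begin{tikzcd}[column sep=1.8em]
\Hom^{\dom}_S(Y,X)\arrow[r,"\Et"]\arrow[d,hook]
& {[\Et(Y),\Et(X)]^{\piop}_{\Et(S)}}\arrow[r,"(1)"]
& \Hom^{\op}_{\pi_1(S)}\big(\pi_1(Y),\pi_1(X)\big)/\Delta\arrow[d,hook,"(2)"]\\
\Hom^{\dom}_\eta(U,X_\eta)\arrow[rr,"(3)"]
&& \Hom^{\op}_{\pi_1(\eta)}\big(\pi_1(U),\pi_1(X_\eta)\big)/\Delta,
\end{tikzcd}
\end{equation}
in which $\Hom^{\op}$ denotes open homomorphisms and $\Delta$ acts by conjugation. Arrow (3) is bijective by Mochizuki's theorem. Arrow (2), defined in \S\ref{sec:proof}, is injective because $\pi_1(U)$ surjects onto $\pi_1(Y)$. It remains to see that (1) is bijective and that the outer rectangle is cartesian.

Both facts come from the same lemma, proved in \S\ref{sec:covers}. Over a strictly local base, a hyperbolic curve has for every $n$ a finite \'etale cover $X_n$ whose degree and ramification indices at the boundary are divisible by $n$.
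\begin{itemize}
\item These covers kill cohomology. It follows in \S\ref{sec:pullback} that
\[
\Et(X)\simeq\Et(S)\times_{\B\pi_1(S)}\B\pi_1(X),
\]
and (1) is bijective by the universal property of the pullback.
\item A point with values in a discrete valuation ring that lifts to all these covers cannot specialise to the boundary. If the residue field extension is finitely generated, it cannot specialise to the generic point of the closed fibre either. It follows in \S\ref{sec:extension} that the closure of the graph of Mochizuki's morphism is a graph.
\end{itemize}

The proof in \cite{HSS} passes to the generic fibre at the level of homotopy types. It constructs a base change map on mapping anima from Friedlander's fibration theorem \cite{Fri}, and proves that this map is a monomorphism by pro\'etale hyperdescent along $w$-contractible schemes. It then extends morphisms by the monodromy criterion of \cite{Sti} for the moduli stack of curves, which rests on the Oda--Tamagawa good reduction criterion. For normal $Y$ it also uses resolution of singularities. None of these tools is used here, nor is any result of \cite{HSS}.

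\subsection{Related work}
The plan of applying Mochizuki's theorem at the generic point and then extending is that of \cite{HSS}. For fundamental groups of normal varieties it occurs earlier in Hoshi's work on polycurves \cite[\S\S2--3]{Hos}. In particular, for varieties Proposition~\ref{prop:extension} follows from \cite[Lemma 2.10]{Hos}, and the idea of studying the closure of the graph is found there and in \cite{Sti}. Shimizu and Yamaguchi \cite[Theorem 1.8]{SY} use the analogue of arrow (2) for isomorphisms between hyperbolic curves over a normal base.

The pullback formula can also be read off from Friedlander's long exact sequence and the triviality of the centre of $\Delta$, and we claim no priority for its statement. For a base of type $K(\pi,1)$ compare \cite[Proposition 2.8]{SS}; Friedlander's theorem is extended to non-normal bases in \cite{HSSq}. Our proof of the formula is a relative version of the usual proof that curves are of type $K(\pi,1)$. What this paper adds is the observation that the formula makes it unnecessary to spread out homotopies, together with direct proofs of both steps from a common lemma.

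\subsection{Notation and conventions}
All schemes are $\Q$-schemes. From now on, a \emph{normal scheme} is also assumed to be noetherian and connected. Its strict localisations are again normal, and the fundamental group of its generic point surjects onto its own. We write $\pi_1$ for the profinite \'etale fundamental group, and homomorphisms are continuous. A \emph{cover} is a finite \'etale morphism. The \emph{universal cover} $\widetilde W$ of a pointed connected scheme $W$ is the limit of its pointed connected covers. If a group $G$ acts on a set $M$, then $M\modmod G$ denotes the action groupoid, regarded as an anima.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite \'etale covers of hyperbolic curves}\label{sec:covers}

In this section we construct the covers $X_n$. We need three known facts.

\begin{recollection}\label{rec:curves}
Let $X=\Xb\smallsetminus D$ be a hyperbolic curve over a normal scheme $S$, and let $s$ be a geometric point of $S$.
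\begin{enumerate}
\item The profinite group $\pi_1(X_s)$ has generators $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r$ and the single relation $\prod_i[a_i,b_i]\prod_jc_j=1$. Here $c_j$ generates an inertia group at the $j$-th point of $D_s$ \cite[XIII, 2.12]{SGA1}. Every open subgroup $N$ has trivial centre \cite[Propositions 8 and 18]{And}. Hence $N$ has trivial centraliser, since an element $\delta$ centralising $N$ is central in the open subgroup $\langle N,\delta\rangle$.

\item The homotopy sequence
\begin{equation}\label{eq:hes}
1\longrightarrow\pi_1(X_s)\longrightarrow\pi_1(X)\longrightarrow\pi_1(S)\longrightarrow1
\end{equation}
is exact. Indeed, \cite[XIII, 4.1--4.4]{SGA1} gives right exactness, and gives injectivity when $X\to S$ has a section. We recall from \cite[\S2]{Sti} how injectivity follows in general. The projection $X\times_SX\to X$ has the diagonal as a section, so $\pi_1(X)$ acts by conjugation on the fundamental group $\pi_1(X_s)$ of its fibre. Restricting to $X_s\times_sX_s$ shows that $\pi_1(X_s)\to\pi_1(X)\to\Aut(\pi_1(X_s))$ is the inner action, which is faithful by (1).

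\item (Abhyankar's lemma \cite[XIII, 5.5]{SGA1}.) Let $X'\to X$ be a cover and let $\rho\colon\Xb'\to\Xb$ be the normalisation of $\Xb$ in $X'$. \'Etale locally at a point above $D$, the map $\rho$ is obtained by extracting a root of a local equation of $D$. In particular $\rho$ is finite flat, $\Xb'$ is smooth and proper over $S$, and $\rho^{-1}(D)_{\mathrm{red}}$ is finite \'etale over $S$.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:covers}
Let $X\to S$ be a hyperbolic curve over a normal scheme, and let $T\to S$ be a morphism from a strictly local normal scheme.
\begin{enumerate}
\item The map $\pi_1(X_T)\to\pi_1(X)$ is injective with image $\Delta=\ker(\pi_1(X)\to\pi_1(S))$.
\item Every connected cover of $X_T$ is a hyperbolic curve over $T$.
\item For every $n\ge1$ there is a connected cover $X_n=\Xb_n\smallsetminus D_n$ of $X_T$ such that the map $\rho_n\colon\Xb_n\to\Xb_T$ satisfies
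\[
n\mid\deg\rho_n\qquad\text{and}\qquad\rho_n^*D_T=nD_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\pi_1(T)=1$, the sequence \eqref{eq:hes} for $X_T$ gives $\pi_1(X_s)=\pi_1(X_T)$ for every geometric point $s$ of $T$. With \eqref{eq:hes} for $X$, this proves (1). It also shows that a connected cover of $X_T$ has connected geometric fibres. Now (2) follows from Abhyankar's lemma and the multiplicativity of the Euler characteristic.

For (3), let $t$ be the closed point of $T$ and use the presentation of $\pi_1(X_t)=\pi_1(X_T)$. Suppose first that $r\neq1$. Then $\pi_1(X_t)^{\mathrm{ab}}\otimes\Z/n$ is a free $\Z/n$-module of positive rank in which every $c_j$ has order $n$. Let $X_n$ be the Galois cover with this group. Its degree is divisible by $n$. Its boundary $D_n$ is a disjoint union of sections. The multiplicity of each section in $\rho_n^*D_T$ can be computed on the closed fibre, where it is $n$.

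If $r=1$, then $g\ge1$. The homomorphism to $\Z/2$ that is non-zero on $a_1$ and zero on the other generators defines a double cover, unramified along $D_T$. This cover has two boundary sections, and we apply the first case to it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolic curves as homotopy pullbacks}\label{sec:pullback}

In this section we show that arrow (1) of diagram \eqref{eq:main} is bijective. We first compare the cohomology of the universal covers of $X$ and $S$.

\begin{lemma}\label{lem:acyclic}
Let $X$ be a hyperbolic curve over a strictly local normal scheme $T$. Then $H^q(\widetilde X,\Z/n)=0$ for all $q\ge1$ and $n\ge1$.
\end{lemma}

\begin{proof}
The group in question is the colimit of the groups $H^q(X',\Z/n)$ over the pointed connected covers $X'$ of $X$. Each $X'$ is again a hyperbolic curve over $T$, so it suffices to show that every class in $H^q(X,\Z/n)$ vanishes on some connected cover. For $q=1$, take a component of the torsor defined by the class.

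Let $t$ be the closed point of $T$ and $j\colon X\to\Xb$ the inclusion. Relative purity \cite[XVI, 3.7]{SGA4} says that $R^qj_*\Z/n$ is $\Z/n$ for $q=0$, is $\Z/n(-1)_D$ for $q=1$, and is zero otherwise, compatibly with base change. Proper base change for $\Xb\to T$ therefore gives
\[
H^q(X,\Z/n)=H^q(X_t,\Z/n).
\]
For $q\ge2$ this group is zero unless $q=2$ and $D=\emptyset$. In that case it is $\Z/n(-1)$, and pullback to $X_n$ is multiplication by $\deg\rho_n$, hence zero.
\end{proof}

\begin{theorem}\label{thm:pullback}
Let $X\to S$ be a hyperbolic curve over a normal scheme, with compatible geometric base points. Then the following square of profinite anima is cartesian:
\[
\begin{tikzcd}
\Et(X)\arrow[r]\arrow[d]&\B\pi_1(X)\arrow[d]\\
\Et(S)\arrow[r]&\B\pi_1(S).
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Let $u\colon\widetilde X\to\widetilde S$ be the induced map of universal covers. The strict localisation $T$ of $\widetilde S$ at a geometric point is also a strict localisation of $S$. The stalk of $R^qu_*\Z/n$ at this point is $H^q(\widetilde X\times_{\widetilde S}T,\Z/n)$ \cite[VIII, 5.2]{SGA4}.

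The scheme $X_{\widetilde S}$ is connected with fundamental group $\Delta$ and universal cover $\widetilde X$. By Lemma~\ref{lem:covers}(1), the map $X_T\to X_{\widetilde S}$ is an isomorphism on fundamental groups. Hence the pullback $\widetilde X\times_{\widetilde S}T$ of $\widetilde X$ along this map is the universal cover of $X_T$. Lemma~\ref{lem:acyclic} now gives $Ru_*\Z/n=\Z/n$, and so
\begin{equation}\label{eq:coh}
H^*(\widetilde S,\Z/n)\xrightarrow{\ \sim\ }H^*(\widetilde X,\Z/n)\qquad\text{for all }n\ge1.
\end{equation}

Let $F_X\to F_S$ be the map between the fibres of the two horizontal arrows. By Lemma~\ref{lem:fibre}, both fibres are simply connected and the induced map on cohomology is \eqref{eq:coh}. So $F_X\to F_S$ is an equivalence by the Whitehead theorem, Recollection~\ref{rec:anima}(3). The map from $\Et(X)$ to the pullback is thus a map over the connected base $\B\pi_1(X)$ that is an equivalence on fibres. By the long exact sequences it is an isomorphism on homotopy groups, hence an equivalence.
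\end{proof}

\begin{corollary}\label{cor:maps}
Let $X\to S$ be as in Theorem~\ref{thm:pullback} and let $Y$ be a connected noetherian $S$-scheme. Choose base points $x$ of $X$ and $y$ of $Y$ above the same geometric point $s$ of $S$. Then passing to fundamental groups gives an equivalence
\[
\Map_{\Et(S)}\big(\Et(Y),\Et(X)\big)\simeq\Hom_{\pi_1(S)}\big(\pi_1(Y),\pi_1(X)\big)\modmod\Delta.
\]
For an $S$-morphism $f\colon Y\to X$, it sends $\Et(f)$ to the homomorphism $f_*$ formed with a path from $f(y)$ to $x$ in $X_s$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pullback} the left hand side is $\Map_{\B\pi_1(S)}(\Et(Y),\B\pi_1(X))$, and Lemma~\ref{lem:BG} computes this anima. A path in $X_s$ lies over the constant path at $s$. It therefore makes $\Et(f)$ into a pointed map over $\Et(S)$, which gives the last assertion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pullback} fails for the $\mathbb G_m$-torsor $\mathbb A^2\smallsetminus\{0\}\to\mathbb P^1$ over $\mathbb C$, since both schemes are simply connected but their cohomology differs. The theorem on spreading out homotopies \cite[Theorem 6.2]{HSS} applies to such non-hyperbolic families too. We neither need nor reprove that generality.
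\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending maps from the generic point}\label{sec:extension}

The next proposition is the reason why the outer rectangle of \eqref{eq:main} is cartesian.

\begin{proposition}\label{prop:extension}
Let $X\to S$ be a hyperbolic curve over a normal scheme, and let $Y$ be a normal $S$-scheme with generic point $\xi$. Let $f_\xi\colon\xi\to X$ be an $S$-morphism such that $\pi_1(\xi)\to\pi_1(X)$ factors through $\pi_1(\xi)\to\pi_1(Y)$. Then $f_\xi$ extends to an $S$-morphism $Y\to X$.
\end{proposition}

\begin{proof}
Let $Z\subseteq\Xb_Y$ be the closure of the graph of $f_\xi$, with its reduced structure. The projection $Z\to Y$ is proper and birational. We claim that, for every geometric point $t$ of $Y$, the fibre $Z_t\subseteq\Xb_t$ contains neither a point of $D_t$ nor the generic point of $\Xb_t$. Granting this, $Z$ lies in $X_Y$ and is finite over $Y$. As $Y$ is normal, $Z\to Y$ is then an isomorphism, and $Z$ is the graph of the required extension.

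The claim is clear above $\xi$. So let $t$ be the closed point of a strict localisation $T$ of $Y$ at another point, and let $L$ be the function field of $T$. The map $T\to Y$ is flat with generic fibre $\Spec L$. Hence $Z_T$ is the schematic closure of the point $f_L\in X_T(L)$ induced by $f_\xi$. In particular, $Z_T$ is integral with function field $L$.

\smallskip
\emph{Step 1: lifting to the covers $X_n$.}
The map $\pi_1(\Spec L)\to\pi_1(Y)$ factors through $\pi_1(T)=1$. By assumption, $f_L$ therefore induces the trivial homomorphism to $\pi_1(X)$. By Lemma~\ref{lem:covers}(1) it also induces the trivial homomorphism to $\pi_1(X_T)$. So $f_L$ lifts to $X_n(L)$ for every $n$.

\smallskip
\emph{Step 2: choosing a valuation.}
Let $z\in Z_t$. There is a discrete valuation ring $R$ with fraction field $L$ that dominates $\mathcal O_{Z_T,z}$ and whose residue field $\kappa_R$ is finitely generated over $\kappa(z)$. To find it, blow up the maximal ideal of $\mathcal O_{Z_T,z}$, and let $A$ be the local ring at a generic point of the exceptional divisor. Then $A$ is a one-dimensional noetherian domain with residue field finitely generated over $\kappa(z)$. By the Krull--Akizuki theorem \cite[Theorem 11.7]{Mat}, the localisation $R$ of its integral closure at a maximal ideal is a discrete valuation ring, with residue field finite over that of $A$.

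The resulting map $h\colon\Spec R\to\Xb_T$ extends $f_L$ and sends the closed point to $z$. By Step 1 and the properness of $\rho_n$, it lifts to $h_n\colon\Spec R\to\Xb_n$ for every $n$.

\smallskip
\emph{Step 3: divisibility.}
The generic point of $\Spec R$ maps to $X_T$, so $h^*D_T$ is an effective divisor on $\Spec R$. It equals $n\cdot h_n^*D_n$ for every $n$, and is therefore zero. Thus $z\notin D_t$.

Suppose that $z$ is the generic point of $\Xb_t$. Then $h_n$ sends the closed point to the generic point of the smooth connected curve $(\Xb_n)_t$. Hence $\kappa_R$ contains an extension of $\kappa(z)$ of finite degree $\deg\rho_n\ge n$, for every $n$. This is impossible, because the algebraic closure of $\kappa(z)$ in the finitely generated extension $\kappa_R$ is finite over $\kappa(z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open homomorphisms and rigidity}\label{sec:proof}

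In this section we construct arrow (2) of \eqref{eq:main} and finish the proof. Arrow (3) is the subject of the following theorem.

\begin{theorem}[Mochizuki {\cite[Theorem A]{Moc}}, profinite form]\label{thm:mochizuki}
Let $K$ be a sub-$p$-adic field, $U$ a smooth geometrically connected variety over $K$, and $C$ a hyperbolic curve over $K$. Then $\pi_1$ induces a bijection
\[
\Hom^{\dom}_K(U,C)\xrightarrow{\ \sim\ }\Hom^{\op}_{\Gal(\overline K/K)}\big(\pi_1(U),\pi_1(C)\big)/\pi_1(C_{\overline K}).
\]
\end{theorem}

The surjectivity of $Y\to S$ enters only through the next lemma. For smooth $Y\to S$ it is due to Katz and Lang \cite[Lemma 2]{KL}, see also \cite[Proposition 1.10]{Hos} and \cite[Lemma 8.1]{HSS}. We include the standard argument.

\begin{lemma}\label{lem:KL}
Let $Y\to S$ be a morphism of finite type between normal schemes. Assume that its geometric generic fibre $Y_{\bar\eta}$ is connected and that its smooth locus $V\subseteq Y$ maps onto $S$. Let $U\subseteq V_\eta$ be a non-empty open. Then $U_{\bar\eta}$ is connected, and the following sequence is exact:
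\[
\pi_1(U_{\bar\eta})\longrightarrow\pi_1(Y)\longrightarrow\pi_1(S)\longrightarrow1.
\]
\end{lemma}

\begin{proof}
As we are in characteristic zero, $Y_{\bar\eta}$ is normal, hence irreducible. So $U_{\bar\eta}$ is connected, and $\pi_1(U)/\pi_1(U_{\bar\eta})=\pi_1(\eta)$ by \cite[IX, 6.1]{SGA1}. The maps $\pi_1(U)\to\pi_1(Y)$ and $\pi_1(\eta)\to\pi_1(S)$ are surjective by normality. Therefore $\pi_1(Y)\to\pi_1(S)$ is surjective, the image $N$ of $\pi_1(U_{\bar\eta})$ is normal in $\pi_1(Y)$ and dies in $\pi_1(S)$, and $\pi_1(Y)/N$ is a quotient of $\pi_1(\eta)$.

Let $K$ be the function field of $S$. A finite quotient of $\pi_1(Y)/N$ has the form $\Gal(K'/K)$, and we must show that the normalisation $S'$ of $S$ in $K'$ is \'etale over $S$. The quotient defines a cover $Y'\to Y$ with function field $K(Y)\otimes_KK'$. The scheme $V\times_SS'$ is smooth over $S'$ with irreducible generic fibre. It is thus normal, it is finite over $V$, and it has the same function field as $Y'$. Hence $V\times_SS'=V\times_YY'$ is \'etale over $V$. Since $V\to S$ is faithfully flat, $S'$ is \'etale over $S$.
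\end{proof}

\begin{theorem}\label{thm:sharp}
Let $S$ be a connected normal noetherian $\Q$-scheme with sub-$p$-adic function field, and let $X\to S$ be a hyperbolic curve. Let $Y$ be a connected normal $S$-scheme of finite type whose generic fibre is geometrically connected and whose smooth locus over $S$ maps onto $S$. Then
\[
\Et\colon\Hom^{\dom}_S(Y,X)\longrightarrow\Map^{\piop}_{\Et(S)}\big(\Et(Y),\Et(X)\big)
\]
is an equivalence. In particular, the target is a discrete anima.
\end{theorem}

\begin{proof}
Choose an affine $U$ as in Lemma~\ref{lem:KL}, and base points in $U_{\bar\eta}$ and $X_{\bar\eta}$. The sequences \eqref{eq:hes} for $X$ and $X_\eta$ give
\[
\Delta=\pi_1(X_{\bar\eta})\qquad\text{and}\qquad\pi_1(X_\eta)=\pi_1(X)\times_{\pi_1(S)}\pi_1(\eta).
\]
So for each $\varphi\colon\pi_1(Y)\to\pi_1(X)$ over $\pi_1(S)$ there is a unique $\varphi_U$ over $\pi_1(\eta)$ such that
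\begin{equation}\label{eq:phiU}
\begin{tikzcd}
\pi_1(U)\arrow[r,"\varphi_U"]\arrow[d,two heads]&\pi_1(X_\eta)\arrow[d]\\
\pi_1(Y)\arrow[r,"\varphi"]&\pi_1(X)
\end{tikzcd}
\end{equation}
commutes. The assignment $\varphi\mapsto\varphi_U$ is $\Delta$-equivariant, and it is injective because the left arrow is surjective.

The images of $\varphi$ and $\varphi_U$ surject onto $\pi_1(S)$ and $\pi_1(\eta)$, respectively. By Lemma~\ref{lem:KL}, both images meet $\Delta$ in the subgroup $\varphi_U(\pi_1(U_{\bar\eta}))$. They therefore have the same index, and $\varphi$ is open if and only if $\varphi_U$ is. This defines the injective arrow (2).

An $S$-morphism $f\colon Y\to X$ is determined by $f|_U\colon U\to X_\eta$, since $Y$ is integral and $X\to S$ is separated. It is dominant if and only if $f|_U$ is, and $(f_*)_U=(f|_U)_*$. In particular, $f_*$ is open for dominant $f$. We now have the commutative diagram \eqref{eq:main}, in which (1) is bijective by Corollary~\ref{cor:maps} and (3) is bijective by Theorem~\ref{thm:mochizuki}. It shows that $\Et$ is injective on components.

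For surjectivity, let $\varphi$ be open. By Theorem~\ref{thm:mochizuki}, the class of $\varphi_U$ is induced by a dominant morphism $U\to X_\eta$. By \eqref{eq:phiU}, its restriction to the generic point satisfies the hypothesis of Proposition~\ref{prop:extension}. So it is the restriction of a dominant $S$-morphism $f\colon Y\to X$. The classes of $f_*$ and $\varphi$ have the same image under (2), hence are equal.

Finally, by Corollary~\ref{cor:maps}, the component of an open $\varphi$ is the classifying anima of its stabiliser in $\Delta$. The stabiliser centralises the open subgroup $\operatorname{im}(\varphi)\cap\Delta$ of $\Delta$, so it is trivial by Recollection~\ref{rec:curves}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The function field of $S$ is finitely generated over a sub-$p$-adic field, hence sub-$p$-adic. The scheme $Y$ is normal because it is smooth over $S$. Apply Theorem~\ref{thm:sharp} and pass to connected components.
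\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Standard facts on profinite anima}\label{app}

A profinite anima is a pro-object in the $\infty$-category of $\pi$-finite anima. Nothing in this appendix is new; compare \cite[\S3 and Appendix A]{HSS} and \cite[\S2]{Car}.

\begin{recollection}\label{rec:anima}
\leavevmode
\begin{enumerate}
\item For a connected noetherian scheme $W$, the profinite anima $\Et(W)$ is the profinite completion of the shape of its \'etale $\infty$-topos. It is connected with fundamental group $\pi_1(W)$. Its cohomology with coefficients in a finite $\pi_1(W)$-module is naturally the \'etale cohomology of the associated locally constant sheaf. See \cite[\S\S9--10]{AM} and \cite[\S5]{Hoy}.

\item For a profinite group $G$ one sets $\B G=\lim_N\B(G/N)$, with $N$ running through the open normal subgroups. For a pointed connected profinite anima $E$, the anima of pointed maps $E\to\B G$ is the set $\Hom(\pi_1(E),G)$. This follows from the classical statement by passing to limits. In particular, there is a natural pointed map $E\to\B\pi_1(E)$.

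\item Fibres of profinite anima can be formed levelwise, so they give long exact sequences of profinite homotopy groups. A map of pointed connected profinite anima that is an isomorphism on all homotopy groups is an equivalence \cite[Theorem E.3.1.6]{SAG}. If source and target are simply connected, it suffices that the map is an isomorphism on $H^*(-,\Z/n)$ for all $n\ge1$ \cite[Theorem 4.3]{AM}.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:fibre}
Let $W$ be a pointed connected noetherian scheme, and let $F_W$ be the fibre of $\Et(W)\to\B\pi_1(W)$. Then $F_W$ is simply connected, and $H^*(F_W,\Z/n)=H^*(\widetilde W,\Z/n)$ naturally in $W$.
\end{lemma}

\begin{proof}
The first assertion follows from the long exact sequence. For a finite quotient $Q$ of $\pi_1(W)$, let $W_Q\to W$ be the corresponding Galois cover. Let $F_Q$ be the fibre of $\Et(W)\to\B Q$, which is the covering of $\Et(W)$ with group $Q$. Write $M_Q$ for the module of functions $Q\to\Z/n$. Shapiro's lemma and Recollection~\ref{rec:anima}(1) give natural isomorphisms
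\[
H^*(F_Q,\Z/n)=H^*(\Et(W),M_Q)=H^*(W,M_Q)=H^*(W_Q,\Z/n).
\]
Since $F_W=\lim_QF_Q$ and $\widetilde W=\lim_QW_Q$, the second assertion follows by taking the colimit over $Q$.
\end{proof}

\begin{lemma}\label{lem:BG}
Let $G\to H$ be a surjection of profinite groups with kernel $N$, and let $E\to\B H$ be a pointed map from a connected profinite anima. Then
\[
\Map_{\B H}(E,\B G)\simeq\Hom_H(\pi_1(E),G)\modmod N.
\]
\end{lemma}

\begin{proof}
The anima $\Map(*,\B G)$ is the groupoid of compatible systems of torsors under the finite quotients of $G$. Every such system is trivial by compactness, so this is the classifying anima of the abstract group $G$. The fibre of the evaluation map $\Map(E,\B G)\to\Map(*,\B G)$ is $\Hom(\pi_1(E),G)$ by Recollection~\ref{rec:anima}(2), and $G$ acts on it by conjugation. Thus $\Map(E,\B G)=\Hom(\pi_1(E),G)\modmod G$, naturally in $G$.

It follows that $\Map_{\B H}(E,\B G)$ is the homotopy fibre of the functor
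\[
\Hom(\pi_1(E),G)\modmod G\longrightarrow\Hom(\pi_1(E),H)\modmod H
\]
over the given homomorphism $\pi_1(E)\to H$. As $G\to H$ is surjective, this functor is a fibration of groupoids. So its homotopy fibre is its strict fibre, which is the groupoid in the statement.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
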